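\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\Me{{\mathfrak M}}
\def\Prob{\operatorname{Prob}}

\begin{document}

\title{$G$-Toeplitz subshifts and their simplices of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37B10; Secondary: 37B05, 37A15, 22D55}
\keywords{Almost 1-1 extensions, odometer, Toeplitz system, Choquet simplex, property (T)}

\begin{abstract}
Let $G$ be a countably infinite group and let $Z$ be a $G$-subodometer with a free orbit. We determine the simplices of invariant measures of the Toeplitz subshifts of $\{0,1\}^G$ which are almost 1-1 extensions of $Z$. If $G$ does not have Kazhdan's property (T), every metrizable Choquet simplex occurs. If $G$ has property (T), the simplices which occur are exactly the metrizable Bauer simplices.
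\end{abstract}

\maketitle

\section{Introduction}

A minimal equicontinuous system has exactly one invariant probability measure, but its almost 1-1 extensions can have many. Cortez and Petite \cite{CP1} identified the $G$-Toeplitz subshifts with the minimal symbolic almost 1-1 extensions of $G$-subodometers, and they showed that every subodometer has such an extension in $\{0,1\}^G$. Our purpose is to decide how far the invariant measures of this extension can be prescribed.

For $G=\mathbb Z$, Downarowicz \cite{Do} realized every metrizable Choquet simplex by a Toeplitz flow. Cortez and Petite \cite{CP2} did the same over the free odometers of amenable groups. Without amenability there is an obstruction, due to Glasner and Weiss \cite{GW}: for an action of a group with property (T) the ergodic measures form a closed set, that is, the simplex is a Bauer simplex. Over a free odometer of an arbitrary residually finite group, Cecchi Bernales, Cortez and G\'omez \cite{CCG} constructed Toeplitz subshifts with one, or with at least $k$, ergodic measures. Cortez, Drewlo, G\'omez and J\"ager \cite{CDGJ} obtained exactly $k$, and thus all finite-dimensional simplices. Cortez and G\'omez \cite{CG} showed that the simplex of a given minimal Cantor extension of a subodometer with a free orbit is also that of an almost 1-1 extension, and that non-amenable residually finite groups have Toeplitz subshifts without invariant measures. These results leave open which infinite-dimensional simplices occur.

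We prove that the obstruction of Glasner and Weiss is the only one (Theorem \ref{main}). \emph{Over any $G$-subodometer with a free orbit, a metrizable Choquet simplex $K$ is realized by a Toeplitz subshift of $\{0,1\}^G$ if and only if $K$ is a Bauer simplex or $G$ does not have property (T).} The group is only assumed to be countably infinite.

The difficulty is to exclude unwanted invariant measures when they cannot be computed along F\o lner sets. We write into the array, on sparse periodic sets of coordinates, matchings whose presence forces linear inequalities on all invariant measures. The inequalities that we can force in this way are those satisfied by the invariant means of a measure-preserving action. So we first realize $K$ by invariant means, and then pass to a subshift.

Section 2 contains the background and the facts about means that we need. In Section 3 we construct matchings whose distribution is controlled under all invariant means at once. In Section 4 we realize simplices by means; this is the only construction in which property (T) matters. Section 5 describes the local rules imposed on the arrays and shows how to glue arrays that obey them. The Toeplitz array is built in Section 6.

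\section{Basic definitions and background}

Throughout, $G$ is a countably infinite group with neutral element $e$, and $S_1\subset S_2\subset\cdots$ are finite symmetric sets containing $e$ whose union is $G$. A \emph{system} is an action of $G$ by homeomorphisms of a compact metrizable space $Y$. Its set of invariant probability measures is $\M_G(Y)$, and we write $\mu(f)$ for $\int f\,d\mu$. On arrays indexed by $G$ we use the shift $(h.x)(g)=x(gh)$.

By a \emph{simplex} we mean a nonempty metrizable Choquet simplex, and $\cong$ denotes affine homeomorphism. The Bauer simplices are the sets $\Prob(\Sigma)$ of probability measures on compact metrizable spaces $\Sigma$. We use three known theorems.
\begin{itemize}
\item If $G$ has property (T), every nonempty $\M_G(Y)$ is a Bauer simplex. Otherwise the ergodic measures are dense in $\M_G(\{0,1\}^G)$ \cite{GW}.
\item Every simplex is the inverse limit of a sequence of finite-dimensional simplices under affine maps \cite{LL}.
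\item Let $\Lambda$ be a countably infinite amenable group, $J\subset\Lambda$ finite and nonempty, and $\varepsilon>0$. Then $\Lambda$ can be partitioned into right translates of finitely many finite sets $\Theta$ with $|J\Theta\triangle\Theta|<\varepsilon|\Theta|$ \cite{DHZ}.
\end{itemize}

\subsection{$G$-subodometers and Toeplitz arrays}
A \emph{$G$-subodometer} is an inverse limit $Z=\varprojlim G/\Gamma_n$, where $(\Gamma_n)_{n\ge0}$ is a decreasing sequence of finite index subgroups and $G$ acts by left multiplication. It is an \emph{odometer} if the $\Gamma_n$ are normal. It is minimal and equicontinuous, and it has a unique invariant measure $m$. We put $z_0=(\Gamma_n)_n$.

For $\Lambda=\Gamma_n$, let $[\Lambda]$ be the set of points with $n$-th coordinate $\Gamma_n$. Its translates are the \emph{$\Lambda$-cylinders}. They partition $Z$, and for $z\in[\Lambda]$ we have $gz\in[\Lambda]$ if and only if $g\in\Lambda$. To choose $\Lambda$ \emph{deep enough} means to take $\Lambda=\Gamma_n$ with $n$ large.

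Unless stated otherwise, $Z$ is a fixed subodometer with a free orbit. After conjugating the $\Gamma_n$ and reindexing, we may assume that $\Gamma_0=G$, that the sequence decreases strictly, and that $\bigcap_n\Gamma_n=\{e\}$. The normal subgroups $\widehat\Gamma_n=\bigcap_g g\Gamma_ng^{-1}$ define a free odometer $\widehat Z$ which factors onto $Z$. Its invariant measure is denoted by $\widehat m$.

An array $x\in\{0,1\}^G$ is \emph{Toeplitz} if for each $g$ there is a finite index subgroup $\Gamma$ such that $x$ is constant on $g\Gamma$. Its orbit closure is a \emph{Toeplitz subshift}. A factor map between minimal systems is \emph{almost 1-1} if some fiber is a single point. A minimal almost 1-1 extension of $Z$ has $Z$ as its maximal equicontinuous factor (see \cite{Au,CP1}).

\subsection{Invariant means}
Let $Y$ be a system and $P\in\M_G(Y)$. Let $\Me(P)$ be the weak$^*$ compact convex set of \emph{invariant means}, that is, of positive, unital, $G$-invariant linear functionals on $L^\infty(Y,P)$. It contains $P$. Restricting the means to $C(Y)$, we get a compact convex set
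$$Q(P)\subset\M_G(Y).$$
The next lemma is a form of the classical relation between means and almost invariant sets (see \cite{Day,Ro}).

\begin{lemma}\label{means}
Let $f\in L^\infty(Y,P)$ be real.
\begin{enumerate}
\item Suppose that $S\subset G$ is finite, $\delta,\lambda\ge0$, and
$$\int_Bf\,dP\le\delta P(B)+\lambda\sum_{s\in S}P(sB\triangle B)$$
for every measurable $B$. Then $\nu(f)\le\delta$ for every $\nu\in\Me(P)$.
\item If $f\ge0$ and $a>\max_{\nu\in\Me(P)}\nu(f)$, there is a finite set $S\ni e$ such that $\int_Bf\,dP\le aP(SB)$ for every measurable $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate the hypothesis over the level sets of a probability density $\varphi$. This gives $P(\varphi f)\le\delta+\lambda\sum_{s}\|\varphi\circ s-\varphi\|_1$. Densities are weak$^*$ dense among means, and if $\varphi\to\nu$ then $\varphi\circ s-\varphi\to0$ weakly in $L^1$. By Mazur's theorem, we may pass to convex combinations for which the latter convergence holds in norm.

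(2) Otherwise there are sets $B_n$ with $\int_{B_n}f\,dP>aP(S_n^nB_n)$. Put $\varphi_n=\frac1n\sum_{r=0}^{n-1}1_{S_n^rB_n}$. Then
$$\|f\|_\infty P(\varphi_n)\ge P(\varphi_nf)>aP(S_n^nB_n)\ge aP(\varphi_n),$$
and $\|\varphi_n\circ s-\varphi_n\|_1\le P(S_n^nB_n)/n$ for $s\in S_n$. Hence a weak$^*$ cluster point of $\varphi_n/P(\varphi_n)$ is an invariant mean $\nu$ with $\nu(f)\ge a$, a contradiction.
\end{proof}

\begin{definition}
Put $\|f\|_*=\sup_{\nu\in\Me(P)}\nu(|f|)$. A measurable set $A$ is \emph{regular} if $1_A$ is a $\|\cdot\|_*$-limit of continuous functions. A function with finitely many values is regular if its level sets are. A \emph{continuity set} is a Borel set whose boundary is null for every $q\in Q(P)$. We call $P$ \emph{admissible} if any two distinct elements of $Q(P)$ differ on a continuity set.
\end{definition}

Approximating functions can be truncated to $[0,1]$. It follows that the regular sets form an invariant Boolean algebra, closed under $\|\cdot\|_*$-limits. If $A$ is regular, then $\nu(A)$ depends only on the restriction $q\in Q(P)$ of $\nu$. It is a continuous affine function of $q$, being a uniform limit of such functions.

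A continuity set $A$ is regular, and $\nu(A)=q(A)$. Indeed, take continuous functions $\varphi_n\uparrow1_{\operatorname{int}A}$ and $\psi_n\downarrow1_{\overline A}$. By Dini's theorem, $q(\psi_n-\varphi_n)\to0$ uniformly on $Q(P)$. If $P$ is admissible, the Lindel\"of property shows that countably many continuity sets separate the points of $Q(P)$.

\section{Regular matchings}

In this section $Y$ is an extension of $\widehat Z$ and $P\in\M_G(Y)$. We build a measurable matching by short augmenting paths, as in Elek and Lippner \cite{EL} and Lyons and Nazarov \cite{LN}. We need the result to be regular. Since means are only finitely additive, this does not follow from almost everywhere convergence. We obtain it from the monotonicity of distances familiar from the Hopcroft--Karp algorithm \cite{HK}.

\begin{proposition}\label{matching}
Let $C\subset Y$ be clopen and let $\Delta\subset G$ be a finite set of elements preserving $C$. Let $c\ge2$ be an integer and let $n:C\to\{0,\dots,N\}$ be a regular function such that
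$$\int_Bn\,dP\le(c-1)P(\Delta B)\qquad\text{for every measurable }B\subset C.$$
Then there is a regular function assigning to $\omega\in C$ a list $\delta_1(\omega),\dots,\delta_{n(\omega)}(\omega)$ of elements of $\Delta$, such that almost every point equals $\delta_i(\omega)\omega$ for at most $c$ pairs $(\omega,i)$.
\end{proposition}

\begin{proof}
For $\omega\in C$, call $(\omega,i)$ a \emph{request} if $1\le i\le n(\omega)$. In a second copy of $C\times\mathbb N$, call $(\omega,j)$ a \emph{slot} if $1\le j\le c$. The request $(\omega,i)$ is adjacent to the slots $(\delta\omega,j)$, $\delta\in\Delta$. A matching is described by finitely many subsets of $C$, one for each triple $(i,\delta,j)$. We call it measurable, or regular, if these sets are. We must find a regular matching of almost all requests.

Extend each $\nu\in\Me(P)$ to sets of requests or slots by summing over the second coordinate. By invariance, measurable matchings preserve $\nu$. Put $\rho=(c-1)/c$. If $R$ is a measurable set of requests and $R'$ is the set of adjacent slots, then
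\begin{equation}\label{expand}
\nu(R)\le\rho\,\nu(R').
\end{equation}
Indeed, let $A$ be the projection of $R$ to $C$. For every measurable $B$,
$$\int_Bn1_A\,dP\le(c-1)P(\Delta(A\cap B))\le(c-1)\Big(P(B\cap\Delta A)+\sum_{\delta\in\Delta}P(\delta B\setminus B)\Big).$$
Lemma \ref{means}(1) gives $\nu(n1_A)\le(c-1)\nu(\Delta A)$, which implies \eqref{expand}.

Given a matching, the \emph{depth} of a slot $s_0$ is the least $i$ for which there is a chain of slots $s_0,\dots,s_i$, with $s_i$ free and each $s_{r+1}$ adjacent to the occupant of $s_r$. It is infinite if there is no such chain. The occupant of a slot of depth at least $i+1$ is adjacent only to slots of depth at least $i$. By \eqref{expand}, every measurable matching satisfies
\begin{equation}\label{tail}
\nu(\text{slots of depth}\ge i)\le c\rho^i\qquad\text{for all }\nu\in\Me(P).
\end{equation}

To \emph{serve} an unmatched request, take an adjacent slot $s_0$ of least depth, assumed finite, and a shortest chain from $s_0$. Give $s_0$ to the request and move the occupant of each $s_r$ to $s_{r+1}$. Several requests can be served simultaneously along disjoint chains. Matched requests stay matched and occupied slots stay occupied.

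Let $D$ and $D'$ be the depths before and after this operation. Each request that moves takes an adjacent slot where $D$ is least. So $D(s)\le1+D(s')$ whenever $s'$ is adjacent to the new occupant of $s$. Since $D$ vanishes on the slots that remain free, we get $D\le D'$. If $s$ has changed occupant, all slots adjacent to its new occupant have $D'\ge D\ge D(s)$, and so $D'(s)\ge D(s)+1$. Thus depths never decrease, and they increase at every change of occupant.

Start from the empty matching and proceed in rounds $\ell=1,2,\dots$. Since the action on $\widehat Z$ is free, there is a finite clopen partition of $C$ with the following property: chains of length at most $\ell$ issued from distinct requests $(\omega,i),(\omega',i)$, with $\omega,\omega'$ in the same atom, are disjoint. In round $\ell$, go through the atoms and the indices $i$ in turn. Each time, serve all the corresponding unmatched requests that are adjacent to a slot of depth at most $\ell$. Break ties by a fixed order on the group elements and indices describing the chain.

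A round consists of finitely many Boolean operations on translates of regular sets. So the matching $\mathsf M_\ell$ obtained after round $\ell$ is regular. By monotonicity, its unmatched requests are adjacent only to slots of depth greater than $\ell$. By \eqref{expand} and \eqref{tail}, they have $\nu$-measure at most $c\rho^\ell$.

Apply \eqref{tail} to $\nu=P$ and use monotone convergence. Almost every slot has bounded depth over time, so it changes occupant finitely often. Hence the matchings converge almost everywhere to a matching $\mathsf M$ of almost all requests. Every finite chain of $\mathsf M$ is present at all late times, so the depth in $\mathsf M$ is at least the depth at any finite time.

Let $R_\ell$ be the set of slots occupied in $\mathsf M$ and free in $\mathsf M_\ell$. Since both matchings preserve $\nu$, we have $\nu(R_\ell)\le c\rho^\ell$. Suppose that a slot changes occupant after round $\ell$ and has depth less than $i$ in $\mathsf M$. The chain responsible for the change reaches $R_\ell$ from this slot in fewer than $i$ steps. Therefore
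$$\nu(\text{slots where }\mathsf M\text{ and }\mathsf M_\ell\text{ differ})\le c\rho^i+b_i\,c\rho^\ell,$$
where $b_i$ depends only on $i$, $c$ and $\Delta$. Let $\ell\to\infty$ and then $i\to\infty$. The left side tends to $0$ uniformly in $\nu$, so $\mathsf M$ is regular.
\end{proof}

\section{Realization of simplices by invariant means}

The goal of this section is the following statement.

\begin{proposition}\label{realize}
Let $K$ be a simplex. If $K$ is a Bauer simplex, or if $G$ does not have property (T), there are an extension $Y$ of $\widehat Z$ and an admissible $P\in\M_G(Y)$ with $Q(P)\cong K$.
\end{proposition}

\subsection{Bauer simplices}
Let $K=\Prob(\Sigma)$ and $Y=\widehat Z\times\Sigma$, with the trivial action on $\Sigma$. By unique ergodicity, $\M_G(Y)=\{\widehat m\times\beta:\beta\in K\}$. Let $P=\widehat m\times\beta_0$, where $\beta_0$ has full support. The measures $\widehat m\times\beta$ with $\beta\ll\beta_0$ are invariant means, and they are dense in $\M_G(Y)$. So $Q(P)=\M_G(Y)\cong K$.

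Ordering the cylinders lexicographically gives a continuous map $\theta:\widehat Z\to[0,1]$ which sends $\widehat m$ to Lebesgue measure. For continuous $f:\Sigma\to[0,1]$, the set $\{(z,a):\theta(z)<f(a)\}$ is a continuity set of $(\widehat m\times\beta)$-measure $\beta(f)$. Hence $P$ is admissible.

\subsection{A measure whose invariant means agree on continuous functions}
For the rest of this section, $G$ does not have property (T). Let
$$Y_0=\widehat Z\times(\{0,1\}^G)^{\mathbb N}.$$
We write its points as $y=(z,x)$, with $x(g)=(x_n(g))_{n\ge1}$. The next proof uses the generic uniqueness of minimizing measures, a standard idea in ergodic optimization (see \cite{Je}).

\begin{lemma}\label{ground}
There are an ergodic $\mu\in\M_G(Y_0)$ with $Q(\mu)=\{\mu\}$ and clopen sets $B_n$ such that $\mu(B_n)\to\frac12$ and $\mu(gB_n\triangle B_n)\to0$ for every $g\in G$.
\end{lemma}

\begin{proof}
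By \cite{GW}, the average of the Dirac measures at the two constant arrays is a limit of ergodic measures on $\{0,1\}^G$. By the mean ergodic theorem, there are therefore $\rho_n\in\M_G(\{0,1\}^G)$ and finitely supported probabilities $\beta_n$ on $G$ such that the function
$$e_n(x_n)=\Big|\sum_g\beta_n(g)x_n(g)-\frac12\Big|+\sum_{s\in S_n}|x_n(s)-x_n(e)|$$
satisfies $\rho_n(e_n)\le1/n$. Let $(u_i)_{i\ge1}$ list the indicators of the clopen subsets of $Y_0$. Consider
$$E=\sum_nw_ne_n+\sum_it_iu_i,\qquad 0\le t_i\le\tau_i.$$
Write the terms of this sum as a single sequence $(\varphi_j)$. Each $\varphi_j$ depends only on $z$ and on the restriction of $x$ to a finite set $D_j\ni e$. We fix $w_n>0$, and then $\tau_i>0$, so small that $\sum_j|D_j|\,\|\varphi_j\|_\infty<\infty$. We also require $\tau_i\le2^{-i}w_n/n$ for each of the finitely many $n$ such that $u_i$ depends on $x_n$.

The minimum of $\int E$ over $\M_G(Y_0)$ is a continuous concave function of $t=(t_i)$. By Fubini's theorem, all its partial derivatives exist at some $t\in\prod_i(0,\tau_i)$. At this $t$, the integral of $u_i$ under any minimizing measure equals the $i$-th partial derivative. So there is a unique minimizing measure $\mu$.

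Replace the component $x_n$ by an independent array of law $\rho_n$. Minimality gives $w_n\mu(e_n)\le w_n/n+w_n/n$. Hence the sets $B_n=\{x_n(e)=1\}$ have the required properties.

It remains to prove that $Q(\mu)=\{\mu\}$, which also implies ergodicity. Fix $\varepsilon>0$. Choose $n$ such that $|E(z,x)-E(z',x)|\le\varepsilon$ whenever $z$ and $z'$ have the same image in $G/\widehat\Gamma_n$. Let $h$ be the conditional expectation of $E$ on this finite factor. Let $y=(z,x)$ and $y'=(z',x')$ have law $\mu$, have the same image in $G/\widehat\Gamma_n$, and be conditionally independent given that image. For measurable $B\subset Y_0$, put
$$x''(g)=\begin{cases}x'(g)&\text{if }gy\in B,\\ x(g)&\text{otherwise.}\end{cases}$$
The law of $(z,x'')$ is invariant, so the expectation of $E(z,x'')$ is at least $\mu(E)$.

Let $p_j$ be the probability that $D_jy$ meets both $B$ and its complement. Outside this event, $\varphi_j(z,x'')$ equals $\varphi_j(z,x')$ if $y\in B$, and $\varphi_j(z,x)$ if $y\notin B$. The expectation of $1_B(y)E(z,x')$ is at most $\int_B(h+\varepsilon)\,d\mu$. Consequently
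$$\int_B(E-h)\,d\mu\le\varepsilon\mu(B)+2\sum_j\|\varphi_j\|_\infty\,p_j .$$
We have both $p_j\le|D_j|\mu(B)$ and $p_j\le\sum_{g\in D_j}\mu(gB\triangle B)$. By the first bound, a tail of the series, independent of $B$, contributes at most $\varepsilon\mu(B)$. Use the second bound for the remaining terms. Lemma \ref{means}(1) then gives
$$\nu(E)\le\nu(h)+2\varepsilon=\mu(E)+2\varepsilon\qquad\text{for all }\nu\in\Me(\mu),$$
because $G/\widehat\Gamma_n$ has only one invariant measure. So every element of $Q(\mu)$ minimizes $\int E$, and equals $\mu$.
\end{proof}

For a finite set $V$ we give $\Prob(V)$ the $\ell^1$-norm and identify $V$ with its set of vertices. The next lemma uses $(Y_0,\mu)$ to draw a vertex at random, in a way that varies slowly along orbits.

\begin{lemma}\label{sample}
Let $V$ be finite, $r\ge1$ and $\delta>0$. There are a map $\sigma:Y_0\times\Prob(V)\to\Prob(V)$ and a closed set $\mathcal N\subset Y_0\times\Prob(V)$ with the following properties. The map $\sigma(y,a)$ depends on $y$ through a finite clopen partition, is Lipschitz in $a$, and takes values in $V$ outside $\mathcal N$. For all $y$, $a$ and $s\in S_r$,
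\begin{gather*}
\|\sigma(sy,a)-\sigma(y,a)\|\le\frac1{2r},\\
\Big\|\int\sigma(y,a)\,d\mu(y)-a\Big\|<\delta,\qquad \mu\{y:(y,a)\in\mathcal N\}<\delta .
\end{gather*}
\end{lemma}

\begin{proof}
Let $0<\eta<\min(1,\delta)/(2|V|)$. Cut $\mathbb R/\mathbb Z$ into consecutive arcs $J_v(a)$ of lengths $a(v)$, and put
$$\tau(t,a)=\big(\eta^{-1}|J_v(a)\cap[t,t+\eta]|\big)_{v\in V}.$$
This map is Lipschitz and $\int_0^1\tau(t,a)\,dt=a$. Its value is a vertex unless $[t,t+\eta]$ contains an endpoint of an arc. The latter is a closed condition on $(t,a)$ which, for fixed $a$, confines $t$ to $|V|$ arcs of length $\eta$.

We will take $\sigma(y,a)=\tau(\theta(y),a)$. It suffices to find, for given $\varepsilon>0$, a locally constant $\theta:Y_0\to[0,1)$ with $|\theta(sy)-\theta(y)|\le\varepsilon$ for $s\in S_r$, whose law is arbitrarily close to Lebesgue measure.

By ergodicity, $1_{B_n}\to\frac12$ weakly in $L^2(\mu)$. Take $l$ large and then $n_1<\dots<n_l$ successively large. The function $\theta_0=\sum_{i\le l}2^{-i}1_{B_{n_i}}$ is then almost uniformly distributed, and it is constant on $S_r^{\lceil1/\varepsilon\rceil}y$ for all $y$ outside a set of arbitrarily small measure. Put
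$$\theta(y)=\min\{\theta_0(gy)+j\varepsilon:j\ge0,\ g\in S_r^j\}.$$
Only $j\le1/\varepsilon$ matters in this minimum. So $\theta$ is locally constant and equals $\theta_0$ outside that small set. It satisfies the required inequality by construction.
\end{proof}

\subsection{Arbitrary simplices}
\begin{proof}[End of the proof of Proposition \ref{realize}]
Write $K=\varprojlim(K_n,p_n)$, where $K_n=\Prob(V_n)$ with $V_n$ finite, and $p_n:K_{n+1}\to K_n$ is affine, hence $1$-Lipschitz. Call $a\in K_n^G$ \emph{$r$-slow} if $\|a(sg)-a(g)\|\le1/r$ for all $s\in S_r$ and $g\in G$.

We choose integers $1=r_1<r_2<\cdots$ inductively. Once $r_n$ is known, let $\sigma_n$ and $\mathcal N_n$ be given by Lemma \ref{sample} for $V_n$, $r_n$ and $\delta=2^{-n-1}$. Let $Y_l$ be the system of all $(y,a_1,\dots,a_l)\in Y_0\times\prod_{n\le l}K_n^G$ such that each $a_n$ is $r_n$-slow and
\begin{equation}\label{rec}
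a_n(g)=\sigma_n\big(gy,\,p_na_{n+1}(g)\big)\qquad(n<l,\ g\in G).
\end{equation}
We take $r_{n+1}$ so large that \eqref{rec} turns every $r_{n+1}$-slow array into an $r_n$-slow array.

Let $Q_l$ be the set of measures in $\M_G(Y_l)$ which project to $\mu$. For $a\in K_l$, let $\mu_{l,a}\in Q_l$ be the measure under which $a_l$ is the constant array $a$. For $q\in Q_l$ and $n\le l$, let $\beta_n(q)$ be the law of $a_n(e)$ and let $b_n(q)\in K_n$ be its mean. Fix a dense sequence $(f_i)$ in $C(Y_0\times\prod_nK_n^G)$ such that $f_i$ depends only on $y,a_1,\dots,a_i$.

We claim that, for $l\ge2$ and $r_l$ large enough, every $q\in Q_l$ satisfies:
\begin{enumerate}
\item[(i)] $\|b_{l-1}(q)-p_{l-1}b_l(q)\|<2^{-l}$;
\item[(ii)] $q\{(y,p_{l-1}a_l(e))\in\mathcal N_{l-1}\}<2^{-l}$, and so $q\{a_{l-1}(e)\notin V_{l-1}\}<2^{-l}$;
\item[(iii)] $|q(f_i)-\int\mu_{l,a}(f_i)\,d\beta_l(q)(a)|<2^{-l}$ for $i\le l$.
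\end{enumerate}
Indeed, these conditions define an open set of measures. As $r_l\to\infty$, the compact sets $Q_l$ decrease to the set of those measures under which $a_l$ is almost surely a constant array. Since $\mu$ is ergodic, this constant is independent of $y$. Such a measure is a mixture of the $\mu_{l,a}$, and satisfies (i)--(iii) by Lemma \ref{sample}. This proves the claim, and we fix $r_l$ accordingly.

Let $Y=\varprojlim Y_l$ and let $Q$ be the set of measures in $\M_G(Y)$ which project to $\mu$. By (i), the limits
$$\kappa_n(q)=\lim_{l\to\infty}p_n\cdots p_{l-1}b_l(q)$$
exist uniformly, and $\|\kappa_n(q)-b_n(q)\|\le2^{-n}$. They define a continuous affine map $\kappa:Q\to K$.

Let $k=(k_n)\in K$. By (i), $\|b_n(\mu_{l,k_l})-k_n\|\le2^{-n}$ for $n\le l$. Along a subsequence, the projections of $\mu_{l,k_l}$ to every $Y_n$ converge. Their limits define $q\in Q$ with $\kappa(q)=k$. So $\kappa$ is onto. By (ii), the total variation distance between $\beta_l(q)$ and $\sum_{v\in V_l}\kappa_l(q)(v)\delta_v$ tends to $0$. By (iii),
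$$q(f_i)=\lim_{l\to\infty}\sum_{v\in V_l}\kappa_l(q)(v)\,\mu_{l,v}(f_i)\qquad\text{for all }i.$$
So $\kappa$ is injective, and $Q\cong K$.

Let $P=\sum_{i\ge1}2^{-i}q_i$, with $(q_i)$ dense in $Q$. Each $q_i$ belongs to $\Me(P)$, so $Q\subset Q(P)$. Each element of $\Me(P)$ restricts to an element of $\Me(\mu)$, so $Q(P)\subset Q$ by Lemma \ref{ground}.

Finally, let $q\in Q$. By (ii) and the Borel--Cantelli lemma, $q$-almost surely $a_l(g)$ is a vertex for all large $l$. By \eqref{rec}, $a_n(g)$ then lies in a countable subset of $K_n$ which does not depend on $q$. If the boundary of a ball in $K_n$ misses this subset, then the condition that $a_n(g)$ lie in the ball defines a continuity set. So the algebra of continuity sets contains a base of $Y$, and $P$ is admissible.
\end{proof}

\section{Tests on arrays}

A test is a local rule requiring an array to carry a matching like that of Proposition \ref{matching}. The rule tolerates a small density of exceptions, which will allow us to glue arrays together.

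\begin{definition}
A \emph{test} consists of the following data:
\begin{itemize}
\item a subgroup $\Lambda=\Gamma_n$ of index $M$, a set $T\ni e$ with $G=\bigsqcup_{t\in T}t\Lambda$, and a subset $I\subset T$;
\item finite nonempty sets $\Delta,\Phi\subset\Lambda$ with $e\in\Delta$, where $\Phi=\Delta^{-1}$ if $G$ is not amenable;
\item integers $N,c\ge1$ and a locally constant function $d:\{0,1\}^G\to\{0,\dots,N\}$;
\item an injective coding of labels by words in $\{0,1\}^I$. A \emph{label} consists of a type (\emph{ordinary} or \emph{exceptional}), a list of at most $N$ elements of $\Delta$, and a \emph{count} in $\{0,\dots,M\}$.
\end{itemize}
The elements $\gamma\in\Lambda$ are called \emph{cells}. The label of $\gamma$ in an array $x$ is the one coded by $(x(t\gamma))_{t\in I}$, if there is one. An entry $\delta$ of its list is a \emph{pointer} from $\gamma$ to $\delta\gamma$. The array $x$ \emph{passes} the test if every cell has a label and the following hold.
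\begin{enumerate}
\item[(T1)] Each ordinary cell $\gamma$ sends exactly $d(\gamma.x)$ pointers.
\item[(T2)] Each cell receives at most $c$ pointers from ordinary cells.
\item[(T3)] If $G$ is not amenable, each exceptional cell sends $N$ pointers, and each cell receives at most one pointer from exceptional cells. If $G$ is amenable, each set $\Phi\gamma$ contains at most $|\Phi|/N$ exceptional cells.
\end{enumerate}
\end{definition}

The arrays passing a test form a closed $\Lambda$-invariant set.

\begin{lemma}\label{transport}
Every $\Lambda$-invariant probability measure $\rho$ on this set satisfies $\rho(d)\le c+1$.
\end{lemma}

\begin{proof}
By invariance, for either type of sender, the cell $e$ sends and receives the same expected number of pointers. So the integral of $d$ over the event that $e$ is ordinary is at most $c$. By either version of (T3), the cell $e$ is exceptional with probability at most $1/N$. Since $d\le N$, the lemma follows.
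\end{proof}

Consider tests numbered $1,\dots,k$, with data indexed accordingly. We call them \emph{nested} if the $\Lambda_j$ decrease, the sets $I_j\Lambda_j$ are pairwise disjoint, and $d_j(\gamma.x)$, for $\gamma\in\Lambda_j$, does not depend on the coordinates of $x$ in $\bigcup_{i\ge j}I_i\Lambda_i$. Fix a finite set $U_j\supset T_j$ of coordinates which determine $d_j$, and put
$$W_j=U_j\cup\Delta_j^{-1}\Delta_j\cup\bigcup_{i<j}W_iT_i^{-1}U_j,\qquad W_j^+=W_j\Phi_j\Phi_j^{-1}.$$
Note that $W_j$ does not depend on $\Phi_j$.

A finite set $F\subset G$ \emph{splits} a set if that set meets both $F$ and $G\setminus F$. A cell $\gamma$ of test $j$ is \emph{cut} by $F$ if $F$ splits $W_j\gamma$. We call $F$ \emph{light} for test $j$ if the finitely many cut cells can be given exceptional labels which, taken alone, satisfy (T3).

\begin{lemma}\label{graft}
Let $x$ and $y$ pass the nested tests $1,\dots,k$, and let $F$ be light for each of them. Suppose that $F$ splits no set $W_j^+\gamma$ with $\gamma$ an exceptional cell of test $j$ in $x$ or in $y$. Take the array equal to $y$ on $F$ and to $x$ elsewhere, and overwrite the labels of the cut cells with the exceptional labels given by lightness. The resulting array $x'$ passes all the tests, and each uncut cell has the label that it has in $x$ or in $y$.
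\end{lemma}

\begin{proof}
Let $\gamma$ be an uncut cell of test $j$. Its \emph{source} is $y$ if $W_j\gamma\subset F$, and $x$ otherwise. If $U_j\gamma$ meets $I_i\gamma'$, where $\gamma'$ is a cell of a test $i<j$, then $W_i\gamma'\subset W_j\gamma$ and $\gamma'$ is uncut. So $x'$ agrees with the source on $U_j\gamma$, except possibly on the labels of cut cells of tests $i\ge j$. These coordinates affect neither $d_j(\gamma.x')$ nor the label of $\gamma$. This proves (T1) and the last assertion.

If two uncut cells $\gamma,\gamma'$ point to the same cell, then $\gamma'\in W_j\gamma\cap W_j\gamma'$. So they have the same source, and (T2) follows.

Condition (T3) can be checked separately on each set $\Phi_j\gamma_0$. If all exceptional cells in this set are cut, it holds by lightness. Otherwise the set contains an uncut exceptional cell $\gamma$. Every $\gamma'\in\Phi_j\gamma_0$ then satisfies $W_j\gamma'\subset W_j^+\gamma$, and $W_j^+\gamma$ is not split. So all cells of $\Phi_j\gamma_0$ are uncut and have the same source, in which (T3) holds.
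\end{proof}

We need a supply of sets $F$ to which this lemma applies. Call a family $\F$ of finite subsets of $G$ \emph{rich} if there is a finite set $L\ni e$ such that, for every finite $A$, some $F\in\F$ satisfies $A\subset F\subset LA$.

\begin{lemma}\label{rich}
Let $\F$ be rich.
\begin{enumerate}
\item Let $O\subset G$ be finite. If $\Lambda$ is deep enough, the members of $\F$ which split none of the sets $O\lambda$, $\lambda\in\Lambda$, form a rich family.
\item Let $G$ be amenable, $\Lambda=\Gamma_n$, $W\subset G$ finite and $N\ge1$. There is a finite nonempty $\Phi\subset\Lambda$ such that the following members of $\F$ form a rich family: those $F$ for which each $\Phi\gamma_0$, $\gamma_0\in\Lambda$, contains at most $|\Phi|/N$ elements $\gamma$ with $W\gamma$ split by $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we enlarge a given finite set $A$ to a set $A'\subset L'A$, with $L'$ finite and independent of $A$. We then take $F\in\F$ with $A'\subset F\subset LA'$.

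(1) Take $\Lambda$ with $\Lambda\cap O^{-1}LO\subset\{e\}$. Let $A'$ be the union of $A$ and the sets $O\lambda$ which meet $LA$. If $O\lambda$ meets $F$, it meets $LA$, or it meets $LO\lambda'$ for some $O\lambda'\subset A'$. In the second case $\lambda=\lambda'$. In both cases $O\lambda\subset A'\subset F$.

(2) Write $G=\bigsqcup_{t\in T}t\Lambda$, and take a finite $J\subset\Lambda$ with $e\in J$ and $L^{-1}W\subset TJ$. By \cite{DHZ}, partition $\Lambda$ into tiles $\Theta$, of finitely many shapes, such that at most $|\Theta|/(2N)$ elements $\gamma\in\Theta$ have $J\gamma\not\subset\Theta$. Let $\Phi$ be a F\o lner set so invariant that the tiles meeting any $\Phi\gamma_0$ cover at most $2|\Phi|$ elements. Let $A'$ be the union of the sets $T\Theta$ which meet $A$. If $F$ splits $W\gamma$, then $A'$ splits $L^{-1}W\gamma$, so $J\gamma$ is not contained in a tile. Each $\Phi\gamma_0$ contains at most $|\Phi|/N$ such elements.
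\end{proof}

\section{$G$-Toeplitz arrays with prescribed invariant measures}

Let $\Xi=Z\times\{0,1\}^G$, with the diagonal action. The construction below alternates between adding a test and copying a finite pattern periodically. The second operation is the device by which Furstenberg and Weiss \cite{FW} produce almost 1-1 extensions; see also \cite{DL,CG}.

\begin{proposition}\label{construction}
Let $Y$ be an extension of $\widehat Z$, let $P\in\M_G(Y)$ be admissible, and let $H\subset Z$ be nonempty and clopen. There is $x_0\in\{0,1\}^G$ such that:
\begin{enumerate}
\item $x_0(g)=0$ whenever $gz_0\notin H$;
\item for each $g$ there is $n$ such that $x_0$ is constant on $g\Gamma_n$;
\item the orbit closure $X'$ of $(z_0,x_0)$ in $\Xi$ satisfies $\M_G(X')\cong Q(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Q=Q(P)$ and let $\pi:Y\to Z$ be the factor map. Let $(A_k)$ list countably many continuity sets which separate the points of $Q$. Let $(f_k)$ list the locally constant functions $\Xi\to[0,1]\cap\mathbb Q$. In both lists every term is repeated infinitely often.

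Let $\xi:Y\to\{0,1\}$ be regular. The \emph{name} of $\omega\in Y$ is the array $(\xi(g\omega))_{g\in G}$. Pairing it with $\pi(\omega)$ gives an equivariant map $\xi^*:Y\to\Xi$. The \emph{names of $\xi$ over $\Lambda$} are the names of the points of $\pi^{-1}[\Lambda]$; we discard an invariant null set whenever needed. If $\nu\in\Me(P)$ restricts to $q\in Q$, put
$$\Psi_\xi(q)(f)=\nu(f\circ\xi^*),\qquad f\in C(\Xi).$$
By regularity, this defines a continuous affine map $\Psi_\xi:Q\to\M_G(\Xi)$. Suppose that $\xi=\xi'$ outside $\pi^{-1}D$, with $D\subset Z$ clopen, and that $f\ge0$ depends only on $z$ and on $l$ coordinates of the array. Then
\begin{equation}\label{close}
|\Psi_\xi(q)(f)-\Psi_{\xi'}(q)(f)|\le l\,\|f\|_\infty\,m(D).
\end{equation}

We start with $\xi_0=0$, $H_1=H$, $\Lambda_0'=G$, $E_0=\emptyset$, $M_0=1$, and the family $\F_0$ of all finite subsets of $G$. Stage $k$ produces a test with subgroup $\Lambda_k\subset\Lambda'_{k-1}$, a subgroup $\Lambda'_k\subset\Lambda_k$, finite sets $E_k\subset O_k$, an array $y_k$, a regular function $\xi_k$, a rich family $\F_k$, and a nonempty clopen set $H_{k+1}\subset H_k$. We call the sets $O_i\lambda$, $\lambda\in\Lambda_i'$, \emph{zones}. After stage $k$ the following will hold for all $i,j\le k$.
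\begin{enumerate}
\item[(a)] $H_j$ is a union of $\Lambda_j$-cylinders and contains $I_j[\Lambda_j]$. The function $d_j$ ignores the coordinates $g$ with $gz_0\in H_j$. The set $H_{j+1}$ misses $I_j[\Lambda_j]\cup O_j[\Lambda_j']$. In particular the tests are nested.
\item[(b)] Each member of $\F_k$ is light for tests $1,\dots,k$ and splits no zone. Also $W_jT_j^{-1}E_i\subset O_i$ if $j\le i$.
\item[(c)] Every name $x$ of $\xi_k$ over $\Lambda'_k$ passes tests $1,\dots,k$ and vanishes outside $\bigcup_{j\le k}I_j\Lambda_j$. If $\gamma$ is an exceptional cell of test $j$ in $x$, then $W_j^+\gamma$ lies in a zone.
\item[(d)] Every such name satisfies $x(g\lambda)=y_i(g)$ for $g\in E_i$ and $\lambda\in\Lambda'_i$.
\end{enumerate}

\medskip
\noindent\emph{Step 1: adding test $k$.}
Let $\alpha_k=\max_{q\in Q}\Psi_{\xi_{k-1}}(q)(f_k)$. By Lemma \ref{means}(2), there is a finite $S\ni e$ such that
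$$\int_Bf_k\circ\xi_{k-1}^*\,dP\le\Big(\alpha_k+\frac1k\Big)P(SB)\qquad\text{for all measurable }B.$$
If $G$ is not amenable, F\o lner's criterion allows us to enlarge $S$ so that $|SA|\ge k|A|$ for all finite $A\subset G$. Put $N=k$ and $c=\lceil k\alpha_k\rceil+2$.

Take $\Lambda=\Lambda_k\subset\Lambda'_{k-1}$ so deep that $H_k$ is a union of $\Lambda$-cylinders and $f_k$ depends on $z$ only through its $\Lambda$-cylinder. Let $M$ be its index, let $T\ni e$ be a transversal, and put $\Delta=\Lambda\cap T^{-1}ST$. Then $ST\subset T\Delta$ and $|\Delta|\le|S|M$. So there are at most $2(|S|M+1)^k(M+1)$ labels. The set $S$ was chosen before $\Lambda$, so a label can be coded with $O(\log M)$ bits. On the other hand, $H_k$ contains $m(H_k)M$ cylinders. For $\Lambda$ deep enough, we can therefore choose $I\subset T$ and a coding with
\begin{equation}\label{small1}
I[\Lambda]\subset H_k,\qquad m(I[\Lambda])\le\min\{m(H_k)/3,\ 2^{-k}M_{k-1}^{-2}\}.
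\end{equation}

Let $f_k^\circ(z,x)$ be the value of $f_k$ after $x(g)$ has been replaced by $0$ for all $g$ with $gz\in H_k$. Define
$$d(x)=\Big\lfloor\frac kM\sum_{t\in T}f_k^\circ\big(t.(z,x)\big)\Big\rfloor,\qquad z\in[\Lambda].$$
This does not depend on the choice of $z$. By (a) and (c), $\xi_{k-1}$ vanishes on $\pi^{-1}H_k$, so $f_k^\circ\circ\xi^*_{k-1}=f_k\circ\xi^*_{k-1}$. For $\omega\in C=\pi^{-1}[\Lambda]$, let $n(\omega)$ be the value of $d$ at the name of $\omega$. This function is regular, and for $B\subset C$,
$$\int_Bn\,dP\le\frac kM\int_{TB}f_k\circ\xi_{k-1}^*\,dP\le\frac{k\alpha_k+1}{M}P(T\Delta B)\le(c-1)P(\Delta B).$$

Proposition \ref{matching} now assigns a list to each $\omega\in C$. Form the ordinary label with this list and with count $|\{t\in T:t\omega\in A_k\}|$. Write its code at the points $t\omega$, $t\in I$, and leave $\xi_{k-1}$ unchanged elsewhere. We obtain a regular function $\eta_k$. Its names over $\Lambda_k$ pass test $k$ with no exceptional cell. By (a), they still pass the earlier tests with the same labels, and they satisfy (d) for $i<k$.

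If $G$ is not amenable, every finite $V\subset\Lambda$ satisfies $M|\Delta V|\ge|STV|\ge kM|V|$. By Hall's marriage theorem, every finite set is light for test $k$, and we put $\F_k'=\F_{k-1}$. If $G$ is amenable, Lemma \ref{rich}(2) with $W=W_k$ provides $\Phi_k$ and a rich family $\F'_k\subset\F_{k-1}$ of sets which are light for test $k$.

\medskip
\noindent\emph{Step 2: copying a pattern periodically.}
Choose a name $y_k$ of $\eta_k$ over $\Lambda_k$ and a finite set $E_k\supset E_{k-1}\cup S_k$. If $P(f_k\circ\eta_k^*)>0$, we choose them, together with some $g_k\in G$, so that
\begin{equation}\label{seen}
f_k\big(g_k.(z_0,x)\big)>0\quad\text{for every array $x$ equal to $y_k$ on $E_k$}.
\end{equation}
This is possible because the translates of $\pi^{-1}[\Lambda_k]$ cover $Y$, and $f_k$ depends on $z$ only through its $\Lambda_k$-cylinder.

Take $F\in\F_k'$ containing $W_jT_j^{-1}E_k$ for all $j\le k$, and put
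$$O_k=\bigcup_{j\le k}W_j^+W_j^{-1}F.$$
This set contains $F$. It also contains $W_j^+\gamma$, and hence $I_j\gamma$, for every cell $\gamma$ of test $j$ cut by $F$. Take $\Lambda'_k\subset\Lambda_k$ so deep that the new zones $O_k\lambda$ are pairwise disjoint, that Lemma \ref{rich}(1) gives a rich family $\F_k\subset\F'_k$ whose members split none of them, and that
\begin{equation}\label{small2}
m(O_k[\Lambda_k'])\le\min\{m(H_k)/3,\ 2^{-k}M_k^{-2}\}.
\end{equation}
Choose a nonempty clopen $H_{k+1}\subset H_k\setminus(I_k[\Lambda_k]\cup O_k[\Lambda_k'])$ of measure at most $1/k$. Now (a) and (b) hold.

Fix exceptional labels witnessing that $F$ is light. Let $x$ be a name of $\eta_k$ over $\Lambda_k'$. For each $\lambda\in\Lambda'_k$ in turn, apply Lemma \ref{graft} to insert $\lambda^{-1}.y_k$ on $F\lambda$, using the translates of these labels. The lemma applies each time. Indeed, every set $W_j^+\gamma$ with $\gamma$ exceptional lies either in a zone of an earlier stage, which $F\lambda$ does not split, or in a zone $O_k\lambda'$ already treated, which $F\lambda$ misses.

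Each insertion changes only coordinates in $O_k\lambda$. The arrays therefore converge, and the limit has the properties in (c). The total effect is to write one fixed pattern on one fixed subset of $O_k$ and on its $\Lambda_k'$-translates. So the limits are the names over $\Lambda'_k$ of a function $\xi_k$, obtained from $\eta_k$ by making it constant on some of the clopen sets $\pi^{-1}(g[\Lambda_k'])$, $g\in O_k$. This function is regular.

It remains to check (d). For $i=k$: if $I_j\gamma$ meets $E_k\lambda$, then $W_j\gamma\subset F\lambda$. So $\gamma$ is not cut, and the copy of $y_k$ on $E_k\lambda$ is intact. For $i<k$, both $x$ and $\lambda^{-1}.y_k$ satisfy (d). We only need to see that no overwritten set $I_j\gamma$ meets $E_i\Lambda_i'$. If $j>i$, this follows from (a). If $j\le i$ and $I_j\gamma$ meets $E_i\Lambda'_i$, then $W_j\gamma$ lies in a zone of stage $i$ by (b), so $\gamma$ is not cut. This completes stage $k$.

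\medskip
\noindent\emph{Step 3: the array and its measures.}
For $i<k$, the array $y_k$ satisfies (d) at $i$. Since $E_i\uparrow G$, the $y_k$ converge to an array $x_0$. It satisfies (1) and (2) and passes every test. If $(z,x)\in X'$ and $z\in[\Lambda_k]$, then $x$ is a limit of $\Lambda_k$-translates of $x_0$, so it passes test $k$.

By \eqref{close}, \eqref{small1} and \eqref{small2}, the maps $\Psi_{\xi_k}$ and $\Psi_{\eta_k}$ converge uniformly to one continuous affine map $\Psi:Q\to\M_G(\Xi)$. We show that $\Psi$ is injective and that its image is $\M_G(X')$.

Let $h_k(z,x)$ be the count of the cell $e$ of test $k$ if $z\in[\Lambda_k]$ and this cell has a label, and $0$ otherwise. By the choice of the counts, $\Psi_{\eta_k}(q)(h_k)=q(A_k)$. The function $h_k$ is at most $M_k$ and depends on at most $M_k$ coordinates of $x$. The changes made after $\eta_k$ take place over clopen sets of total measure at most $3\cdot2^{-k}M_k^{-2}$. By \eqref{close},
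$$|\Psi(q)(h_k)-q(A_k)|\le3\cdot2^{-k}.$$
Each $A_k$ is repeated infinitely often, so $\Psi(q)$ determines all the numbers $q(A_k)$. Hence $\Psi$ is injective.

Let $f$ be the indicator of a clopen set of positive $\Psi(q)$-measure. For some large $k$ we have $f_k=f$ and $\Psi_{\eta_k}(q)(f)>0$. Means vanish on $P$-null sets, so $P(f_k\circ\eta_k^*)>0$. By \eqref{seen}, the clopen set meets $X'$. Thus $\Psi(Q)\subset\M_G(X')$.

Conversely, let $\rho\in\M_G(X')$. Apply Lemma \ref{transport} to test $k$ and to the law of $x$ given $z\in[\Lambda_k]$. The integral of $d_k$ under this law is at least $k\rho(f_k^\circ)-1$. Hence
$$\rho(f_k^\circ)\le\frac{c_k+2}{k}\le\alpha_k+\frac5k .$$
Fix $f$ in the list and let $k\to\infty$ along the indices with $f_k=f$. Since $m(H_k)\to0$, we have $\rho(f_k^\circ)\to\rho(f)$. Also $\alpha_k\to\max_q\Psi(q)(f)$. So
$$\rho(f)\le\max_{q\in Q}\Psi(q)(f).$$
By rescaling, adding constants and approximating, this holds for every real $f\in C(\Xi)$. Since $\Psi(Q)$ is compact and convex, the Hahn--Banach theorem gives $\rho\in\Psi(Q)$.
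\end{proof}

It remains to make the coordinate $z$ readable from the array. We use a pattern which alternates on nested cylinders, in the spirit of the last theorem of \cite{CP1}.

\begin{theorem}\label{main}
Let $G$ be a countably infinite group, let $Z$ be a $G$-subodometer with a free orbit, and let $K$ be a nonempty metrizable Choquet simplex. The following are equivalent.
\begin{enumerate}
\item There is a Toeplitz subshift $X\subset\{0,1\}^G$ which is an almost 1-1 extension of $Z$ and satisfies $\M_G(X)\cong K$.
\item There is an action of $G$ on a compact metrizable space whose set of invariant probability measures is affinely homeomorphic to $K$.
\item $K$ is a Bauer simplex, or $G$ does not have property (T).
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by \cite{GW}. Assume (3).

Choose $z_*\in Z\setminus Gz_0$ and let $D_n$ be the $\Gamma_n$-cylinder containing $z_*$. Define $\varphi:Z\setminus\{z_*\}\to\{0,1\}$ by $\varphi=n\bmod2$ on $D_n\setminus D_{n+1}$. Choose a nonempty clopen $H\subset Z\setminus D_1$ with $m(H)<m(D_1\setminus D_2)$. Then $\varphi=0$ on $H$. Propositions \ref{realize} and \ref{construction} give $x_0$ and $X'$ with $\M_G(X')\cong K$. Put
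$$x_1(g)=x_0(g)+\varphi(gz_0)\in\{0,1\},$$
and let $\widetilde X\subset\Xi$ be the orbit closure of $(z_0,x_1)$.

For each $g$, the array $x_1$ is constant on some $g\Gamma_n$. So $x_1$ is Toeplitz, and $(z_0,x_1)$ is the only point of $\widetilde X$ over $z_0$. Every minimal subset of $\widetilde X$ projects onto $Z$, and so contains this point. Hence $\widetilde X$ is a minimal almost 1-1 extension of $Z$.

Every $(z,x)\in\widetilde X$ satisfies
\begin{equation}\label{marker}
x(g)=\varphi(gz)\qquad\text{whenever }gz\notin H\cup\{z_*\}.
\end{equation}
Replacing $x(g)$ by $0$ whenever $gz\notin H$ defines a factor map $\widetilde X\to X'$. By \eqref{marker}, it is bijective over the invariant set $Z\setminus Gz_*$, which has full $m$-measure. So it induces an affine homeomorphism from $\M_G(\widetilde X)$ onto $\M_G(X')$.

Finally we show that the projection of $\widetilde X$ to $\{0,1\}^G$ is injective. Let $(z,x),(z',x')\in\widetilde X$ with $z\ne z'$. Let $n$ be the largest integer such that $z$ and $z'$ lie in the same $\Gamma_n$-cylinder. There is $g$ with $gz\in D_{n+1}\setminus D_{n+2}$, and any such $g$ satisfies $gz'\in D_n\setminus D_{n+1}$. If $n\ge1$, neither $gz$ nor $gz'$ lies in $H$.

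If $n=0$, we can still choose $g$ with $gz'\notin H$. To see this, take $r\ge2$ such that $H$ is a union of $\Gamma_r$-cylinders, and consider the finite orbit of the image of $(z,z')$ in $(G/\Gamma_r)^2$. The proportion of pairs with first coordinate in $D_1\setminus D_2$ is $m(D_1\setminus D_2)$. It exceeds the proportion $m(H)$ of pairs with second coordinate in $H$.

In either case \eqref{marker} gives $x(g)\ne x'(g)$. So $\widetilde X$ is conjugate to the orbit closure $X$ of $x_1$, which proves (1).
\end{proof}

Cortez and G\'omez \cite{CG} showed that Toeplitz subshifts detect amenability. Applying Theorem \ref{main} to a free odometer and a simplex which is not a Bauer simplex, we see that they also detect property (T).

\begin{corollary}
A countably infinite residually finite group has property (T) if and only if the set of ergodic measures of each of its Toeplitz subshifts is closed.
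\end{corollary}

For odometers, no freeness assumption is needed.

\begin{corollary}
Let $Z=\varprojlim G/\Gamma_n$ be any infinite $G$-odometer and let $\Gamma=\bigcap_n\Gamma_n$. A simplex $K$ is realized by a Toeplitz subshift of $\{0,1\}^G$ which is an almost 1-1 extension of $Z$ if and only if $K$ is a Bauer simplex or $G/\Gamma$ does not have property (T).
\end{corollary}

\begin{proof}
The normal subgroup $\Gamma$ acts trivially on $Z$. In a minimal almost 1-1 extension it fixes the dense set of points with singleton fiber, so it acts trivially there too. The condition is therefore necessary by \cite{GW}. For sufficiency, apply Theorem \ref{main} to $G/\Gamma$ and compose the arrays with the quotient map.
\end{proof}

\begin{remark}
The same reduction applies to every subodometer which has a free orbit after $G$ is divided by the kernel of the action. We do not treat the remaining subodometers, such as the action of the Grigorchuk group on the boundary of the binary tree.
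\end{remark}

\end{document}
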